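\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{corr}[theo]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Zeta functions with prescribed singularities]{Dynamical zeta functions for billiards with prescribed singularities}
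\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $r\geq 3$ disjoint strictly convex obstacles in $\R^d$, $d\geq 2$, satisfying the non-eclipse condition, and let $\eta_\rN$, $\eta_\rD$ be their Neumann and Dirichlet dynamical zeta functions. For $C^\infty$ boundaries, Chaubet and Petkov proved that both are meromorphic, with simple poles and integer residues. It is conjectured that $\eta_\rD$ is never entire, and they proved this for real analytic boundaries. We show that their continuation theorem and the conjecture both fail once the boundary is allowed to be only $C^2$ at a single point. Every smooth configuration has arbitrarily $C^2$-small perturbations, smooth outside one point, for which $\eta_\rD$ is entire and $\eta_\rN$ has exactly one pole. More generally, the singularities of the two functions can be prescribed freely and independently in any half-plane lying strictly to the left of the abscissa of convergence. The conjecture for $C^\infty$ boundaries is not settled here.
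\end{abstract}

\maketitle

\section{Introduction}

Let $D=D_1\cup\dots\cup D_r\subset\R^d$, where $r\geq 3$, $d\geq 2$ and the $D_j$ are compact convex bodies whose boundaries are $C^\infty$ and have positive principal curvatures. We impose Ikawa's non-eclipse condition
\begin{equation}\label{eq:eclipse}
D_k\cap\operatorname{conv}(D_i\cup D_j)=\emptyset\quad\text{whenever } k\notin\{i,j\}.
\end{equation}
An oriented periodic ray $\gamma$ of the billiard flow outside $D$ has a period $\tau(\gamma)$, a primitive period $\tau^\sharp(\gamma)$, a number of reflections $m(\gamma)$ and a linearized Poincar\'e map $P_\gamma$. For large $\Re s$, the dynamical zeta functions of the Neumann and Dirichlet problems are
\begin{equation}\label{eq:eta}
\eta_\rN(s)=\sum_\gamma\frac{\tau^\sharp(\gamma)\e^{-s\tau(\gamma)}}{|\det(\mathrm{Id}-P_\gamma)|^{1/2}},\qquad
\eta_\rD(s)=\sum_\gamma(-1)^{m(\gamma)}\frac{\tau^\sharp(\gamma)\e^{-s\tau(\gamma)}}{|\det(\mathrm{Id}-P_\gamma)|^{1/2}}.
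\end{equation}

The singularities of these series matter because of a criterion of Ikawa \cite{Ika90a}. If one of them is not entire, then the corresponding exterior problem has infinitely many resonances in a strip, as predicted by the modified Lax--Phillips conjecture (see \cite[Appendix B]{CP} for even $d$). The series $\eta_\rN$ has positive coefficients, so by Landau's theorem it is singular at its abscissa of convergence. For $\eta_\rD$ the signs may produce cancellations, and it is a conjecture that $\eta_\rD$ is never entire (see \cite{Pet25,Pet26}).

This conjecture was proved for small balls by Ikawa \cite{Ika90b} and for small convex bodies by Stoyanov \cite{Sto09}. Chaubet and Petkov \cite{CP} showed that $\eta_\rN$ and $\eta_\rD$ always continue meromorphically to $\C$, with simple poles and integer residues, and they proved the conjecture when $\partial D$ is real analytic. Further sufficient conditions, bearing on the periods and the coefficients, are given in \cite{Pet25}. To our knowledge, no family of convex obstacles satisfying \eqref{eq:eclipse} with $\eta_\rD$ entire was known, in any class of regularity.

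The series \eqref{eq:eta} involve only the rays and the curvature at their reflection points, so they are defined for every $C^2$ boundary of positive curvature. For $h\in C^2(\partial D)$ small, let $D^h$ be the configuration bounded by $\{x+h(x)\nn(x):x\in\partial D\}$, where $\nn$ is the outward unit normal. We write $\eta^h_\rN,\eta^h_\rD$ for its zeta functions and $\sigma(h)$ for the abscissa of convergence of $\eta^h_\rN$. We prove that in this class the even and odd rays can cancel each other so well that no singularity is left.

\begin{theo}\label{thm:entire}
Let $d\geq 2$ and let $D$ satisfy \eqref{eq:eclipse}. For every $\ep>0$ there is $h\in C^2(\partial D)$ with $\|h\|_{C^2}\leq\ep$, of class $C^\infty$ outside one point, such that
\[
\eta^h_\rD(s)\quad\text{and}\quad\eta^h_\rN(s)-\frac1{s-\sigma(h)}
\]
extend to entire functions.
\end{theo}

Thus the pole given by Landau's theorem is the only singularity that the $C^2$ geometry forces. In particular, no condition on the curvatures, sizes and mutual distances of the obstacles which is open in the $C^2$ topology implies by itself that $\eta_\rD$ has a singularity. This is so even near the small balls of \cite{Ika90b}. Theorem \ref{thm:entire} is the case $g_\rN=g_\rD=0$ of the next statement.

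\begin{theo}\label{thm:main}
Let $\sigma_1<\sigma(0)$, and let $g_\rN,g_\rD$ be holomorphic in $\{\Re s>\sigma_1\}$ and real on the real axis. For every $\ep>0$ there is $h\in C^2(\partial D)$ with $\|h\|_{C^2}\leq\ep$ such that
\[
\eta^h_\rD(s)-g_\rD(s)\quad\text{and}\quad\eta^h_\rN(s)-\frac1{s-\sigma(h)}-g_\rN(s)
\]
extend to entire functions. The boundary of $D^h$ is $C^\infty$ outside one endpoint of the shortest segment between $D_1^h$ and $D_2^h$.
\end{theo}

No growth condition is imposed on $g_\rN$ and $g_\rD$. Choosing $g_\rD$ by the Mittag-Leffler theorem, or taking the lacunary series $g_\rD(s)=\sum_k\exp(-2^k(s-\sigma_1))$, we get the following.

\begin{corr}
Let $\sigma_1<\sigma(0)$. Each of the following occurs for some $h$ which is arbitrarily small in $C^2$ and smooth outside one point.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The function $\eta^h_\rD$ is meromorphic in $\C$, with any given closed discrete set of poles in $\{\Re s\leq\sigma_1\}$ and any given principal parts, provided these data are symmetric under complex conjugation.
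\item The function $\eta^h_\rD$ is holomorphic in $\{\Re s>\sigma_1\}$, and the line $\Re s=\sigma_1$ is its natural boundary.
\end{enumerate}
\end{corr}

These results fall short of deciding the conjecture for boundaries which are $C^\infty$ everywhere. We obtain no H\"older bound for the curvature at the exceptional point. We also make no claim about the resonances of $D^h$, since Ikawa's criterion is only a sufficient condition.

Dynamical zeta functions with wild singularities go back to Gallavotti \cite{Gal} and Pollicott \cite{Pol}. J\'ez\'equel \cite{Jez} realised a wide class of entire functions as dynamical determinants of an affine horseshoe with a smooth weight. In those examples the weight or the roof function is chosen freely, so as to make the zeta function explicit. For a billiard, both are dictated by the boundary and no explicit formula is available. The closest statements to Theorem \ref{thm:main} are arithmetic: they concern Helson zeta functions and are due to Seip \cite{Sei}, Bochkov--Romanov \cite{BR} and Andersson \cite{And}. From these works we borrow the scheme of writing the prescribed function as the transform of a small density and then discretising that density. The coefficients of a Helson zeta function can be chosen independently at each prime. Here, a modification of the boundary near one ray disturbs almost all sufficiently long rays, and this is the main difficulty.

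We now outline the proof. A change of curvature of size $\lambda$, at a fixed proportion of the reflection points of a ray of length $t$, multiplies its weight by a factor of order $\e^{c\lambda t}$ and does not move the ray. Hence factors $\e^{o(t)}$ can be produced by perturbations which tend to $0$ in $C^2$. A duality argument (Lemma \ref{lem:moments}) shows that this freedom is enough to prescribe the Laplace transform of a whole block of periods on a large disc. For this one needs every short interval to carry the expected weight of even rays and of odd rays, but only up to a factor $\e^{o(t)}$. The central point (Proposition \ref{prop:stable}) is that such rough estimates survive, uniformly for all later times, a perturbation concentrated near a finite set. The reason is that a trapped ray through a given point is determined by its future itinerary, so that frequent visits near a finite set cost entropy. The construction can therefore be iterated.

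In \S\ref{sec:geom} we collect the properties of rays and weights which hold uniformly in a $C^2$ neighborhood of $D$. The distribution of the periods is studied in \S\ref{sec:periods}, and \S\ref{sec:laplace} contains two lemmas on Laplace transforms. Theorem \ref{thm:main} is proved in \S\ref{sec:construction}. Appendix \ref{app} gives a short proof of a known generic property of periodic rays.

\section{Geometrical setting}\label{sec:geom}

\subsection{Rays and itineraries}
Set $\Gamma=\partial D$, $\iota_h(x)=x+h(x)\nn(x)$ and
\[
\cN=\{h\in C^2(\Gamma):\|h\|_{C^2}\leq\ep_0\}.
\]
The number $\ep_0\leq\ep$ is small and will be fixed in \S\ref{subsec:gibbs}. Uniformly for $h\in\cN$, the principal curvatures of $\partial D^h$ lie between positive constants, the sets in \eqref{eq:eclipse} are at distance at least $d_0>0$ from each other, and $D^h$ has diameter at most $d_1$.

Let $\Sigma$ be the compact set of sequences $\omega\in\{1,\dots,r\}^\Z$ with $\omega_j\neq\omega_{j+1}$, and let $\varsigma$ be the shift. A \emph{ray} with itinerary $\omega$ is a sequence of points $q_j\in\partial D^h_{\omega_j}$ such that
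\begin{equation}\label{eq:reflection}
e_j-e_{j-1}=2\cos\theta_j\,\nn_j,\qquad\cos\theta_j>0.
\end{equation}
Here $q_{j+1}-q_j=\ell_je_j$ with $\ell_j>0$, $|e_j|=1$, and $\nn_j$ is the outward unit normal at $q_j$. By \eqref{eq:eclipse}, the open segments of a ray avoid $D^h$, and $\cos\theta_j$ has a positive lower bound. A ray is determined by any one of its segments.

A \emph{word} is a finite block of a sequence in $\Sigma$. A word $w$, of length $|w|$, is \emph{closed} if its periodic extension $w^\infty$ lies in $\Sigma$. A closed word is \emph{primitive} if it is not a power of a shorter one.

\begin{lemm}\label{lem:rays}
For $h\in\cN$ and $\omega\in\Sigma$ there is a unique ray with itinerary $\omega$. Write its points as $q_j=\iota_h(x^h(\varsigma^j\omega))$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item The map $(h,\omega)\mapsto x^h(\omega)$ is continuous when $\cN$ has the $C^1$ topology.
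\item If $\omega_j=\omega'_j$ for $j\geq0$ and $x^h(\omega)=x^h(\omega')$, then $\omega=\omega'$.
\item The ray of $w^\infty$ is the shortest closed polygon with successive vertices in the obstacles listed by $w$.
\end{enumerate}
\end{lemm}

\begin{proof}
For a shortest closed polygon, $e_j-e_{j-1}$ lies in the outward normal cone at $q_j$, and it is nonzero by \eqref{eq:eclipse}. This gives \eqref{eq:reflection}. Existence for general $\omega$ follows by taking limits.

Given two rays, let $\Delta q_j$, $\Delta e_j$ be the differences of their data and put $I_j=\langle\Delta q_j,\Delta e_j\rangle$. If $q_{j+1}$ and $q'_{j+1}$ lie on the same obstacle, then
\begin{align*}
I_{j+1}-I_j&=\tfrac12(\ell_j+\ell'_j)|\Delta e_j|^2+2\cos\theta_{j+1}\langle\Delta q_{j+1},\nn_{j+1}\rangle-2\cos\theta'_{j+1}\langle\Delta q_{j+1},\nn'_{j+1}\rangle\\
&\geq c\,\bigl(|\Delta e_j|^2+|\Delta q_{j+1}|^2\bigr)
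\end{align*}
by strict convexity. The sequence $I_j$ is bounded. If the itineraries agree for $j\geq0$, we deduce that $\Delta q_j\to0$, and hence $I_j\to0$, as $j\to+\infty$. If they agree everywhere, the same holds as $j\to-\infty$. Then $I_j$ vanishes identically and the rays coincide. In the situation of (ii) we have $I_0=0$, so $\Delta q_1=0$ and the rays share a segment. Finally, (i) follows from uniqueness and compactness.
\end{proof}

\subsection{The weights}
For a closed word $w$, put $x^h_j(w)=x^h(\varsigma^jw^\infty)$. Let $\tau_h(w)$ and $P_h(w)$ be the length and the linearized Poincar\'e map of the corresponding periodic ray with $|w|$ reflections. By Lemma \ref{lem:rays}(iii),
\begin{equation}\label{eq:tau}
d_0|w|\leq\tau_h(w)\leq d_1|w|,\qquad|\tau_h(w)-\tau_{h'}(w)|\leq2|w|\,\|h-h'\|_{C^0}.
\end{equation}
Let $\cW^+$ and $\cW^-$ be the sets of closed words of even and odd length, and define
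\[
A_h(w)=\frac{\tau_h(w)}{|w|}\,|\det(\mathrm{Id}-P_h(w))|^{-1/2},\qquad\eta^h_\pm(s)=\sum_{w\in\cW^\pm}A_h(w)\e^{-s\tau_h(w)}.
\]
An oriented periodic ray corresponds to $m(\gamma)\tau^\sharp(\gamma)/\tau(\gamma)$ closed words. Therefore $\eta^h_\rN=\eta^h_++\eta^h_-$ and $\eta^h_\rD=\eta^h_+-\eta^h_-$.

The Hessian of the perimeter at a periodic ray is the quadratic form
\[
H(v)=\sum_{j\in\Z/|w|\Z}\Bigl(\ell_j^{-1}|\pi_j(v_{j+1}-v_j)|^2+2\cos\theta_j\,\mathrm{II}_j(v_j)\Bigr),\qquad v_j\in T_{q_j}\partial D^h,
\]
where $\pi_j$ is the orthogonal projection onto $e_j^\perp$ and $\mathrm{II}_j>0$ is the second fundamental form. Its eigenvalues lie between positive constants independent of $w$ and $h\in\cN$. The mixed second derivative of $|q_{j+1}-q_j|$ has determinant $\pm\ell_j^{1-d}\cos\theta_j\cos\theta_{j+1}$. Hence Hill's formula for discrete Lagrangian systems \cite[\S2]{BT} reads
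\begin{equation}\label{eq:hill}
|\det(\mathrm{Id}-P_h(w))|=\det H\cdot\prod_j\frac{\ell_j^{d-1}}{\cos^2\theta_j}.
\end{equation}
In particular $|\log A_h(w)|\leq C|w|$.

For $x\in\Gamma$, let $J_h(x)$ be the triple formed by $\iota_h(x)$, the unit normal at this point and the shape operator, extended by $0$ in the normal direction.

\begin{lemm}\label{lem:compare}
There is $C_1$ such that for all $h,h'\in\cN$ and all closed words $w$,
\begin{equation}\label{eq:compare}
\Bigl|\log\frac{A_{h'}(w)}{A_h(w)}\Bigr|\leq\sum_{j=0}^{|w|-1}C_1\bigl|J_{h'}(x^{h'}_j(w))-J_h(x^h_j(w))\bigr|.
\end{equation}
\end{lemm}

\begin{proof}
Extend $H$ to $(\R^d)^{|w|}$ by the identity in the normal directions. It becomes a sum of $|w|$ forms, each involving only $v_j,v_{j+1}$ and Lipschitz in the values of $J_h$ at these two reflections. For symmetric matrices $H,H'\geq c$ we have $|\log\det H-\log\det H'|\leq c^{-1}\|H-H'\|_{\mathrm{tr}}$. The other factors of $A_h(w)$ are estimated directly.
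\end{proof}

By Lemma \ref{lem:rays}(i), the terms of the sum in \eqref{eq:compare} tend to $0$ uniformly as $h'\to h$ in $C^2$. With \eqref{eq:tau}, this shows that $\sigma(h)$ is continuous on $\cN$ in the $C^2$ topology.

\subsection{Changing the weight of a ray}\label{subsec:bumps}
Fix $\chi\in C_c^\infty(]-1,1[)$ equal to $1$ near $0$. For $y\in\Gamma$ and small $\rho>0$ put
\[
\beta_{y,\rho}(x)=\tfrac12|x-y|^2\chi(|x-y|/\rho),\qquad x\in\Gamma.
\]
Then $\|\beta_{y,\rho}\|_{C^1}=\mathcal O(\rho)$. There is a constant $C_2$ such that a sum $\sum\lambda_y\beta_{y,\rho}$ with disjoint supports has $C^2$ norm at most $C_2\max|\lambda_y|$.

Let $Y\subset\Gamma$ be finite and let $h_\lambda=h+\lambda\sum_{y\in Y}\beta_{y,\rho}$. Fix a closed word $w$. For small $\rho$, each $x^h_j(w)$ either belongs to $Y$ or lies outside the supports. So the ray of $w$ is the same for $h_\lambda$ as for $h$, and $A_{h_\lambda}(w)$ does not depend on $\rho$. At a point of $Y$, the second fundamental form is diminished by $\lambda$ times a uniformly positive definite form. Differentiating \eqref{eq:hill}, we find $c_2>0$ such that, as long as $h_\lambda\in\cN$,
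\begin{equation}\label{eq:control}
\frac{\dd}{\dd\lambda}\log A_{h_\lambda}(w)=-\frac12\operatorname{tr}\Bigl(H^{-1}\frac{\dd H}{\dd\lambda}\Bigr)\geq c_2\,\#\{0\leq j<|w|:x^h_j(w)\in Y\}.
\end{equation}

We call a smooth $h$ \emph{simple} if two primitive periodic rays of $D^h$ with a common reflection point always coincide up to orientation. The next fact is due to Stoyanov \cite{Sto87} (see also \cite[Chapter 6]{PS}); a proof in our setting is given in Appendix \ref{app}.

\begin{lemm}\label{lem:simple}
The simple functions are $C^\infty$-dense among the smooth functions with $\|h\|_{C^2}<\ep_0$.
\end{lemm}

\subsection{Gibbs measures}\label{subsec:gibbs}
Introduce the normalized weights
\[
M_h(w)=A_h(w)\e^{-\sigma(h)\tau_h(w)}.
\]
For a function $f$ on $\Sigma$ write $f_n=\sum_{0\leq j<n}f\circ\varsigma^j$. If $h$ is smooth, the billiard flow is uniformly hyperbolic on its trapped set, and there are H\"older functions $f>0$ and $V$ on $\Sigma$ with
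\[
\tau_h(w)=f_{|w|}(w^\infty),\qquad\log A_h(w)=V_{|w|}(w^\infty)+\mathcal O(1)
\]
(see \cite{Ika90b,Pet99} and \cite[Appendix A]{CP}). The potential $V-\sigma(h)f$ has pressure zero. Let $\mu_h$ be its Gibbs measure \cite{Bow}, which is invariant and ergodic. For a word $u$, the measure $\mu_h(u)$ of its cylinder is comparable to $\exp((V-\sigma(h)f)_{|u|})$ on that cylinder. Thus, with constants depending on $h$,
\begin{equation}\label{eq:gibbs}
\mu_h(w)\asymp M_h(w),\qquad\e^{-C|v|}\mu_h(u)\leq\mu_h(uv)\leq C\mu_h(u)\mu_h(v)
\end{equation}
for all closed words $w$ and all words $uv$. We use two more standard facts. First, $\mu_h(u)$ is exponentially small in $|u|$. Second, for each word $z$, the words of length $m$ containing fewer than $\mu_h(z)m/2$ occurrences of $z$ have total measure exponentially small in $m$, by the large deviation bound \cite{You}.

Fix $\kappa>0$ with $\mu_0(u)\leq C\e^{-2\kappa|u|}$, and fix $\sigma_2\in\,]\sigma_1,\sigma(0)[$. By Lemma \ref{lem:compare} and the remark following it, we may choose $\ep_0$ so that for all $h,h'\in\cN$
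\begin{equation}\label{eq:small}
\begin{gathered}
\text{each term of the sum in \eqref{eq:compare} is at most }\kappa/10,\\
\sigma(h)\geq\sigma_2,\qquad A_h(w)\e^{-\sigma(h')\tau_h(w)}\leq\e^{\kappa|w|/2}M_0(w).
\end{gathered}
\end{equation}
Every word can be closed by adding one letter, so for smooth $h\in\cN$ we get
\begin{equation}\label{eq:kappa}
\mu_h(u)\leq C_h\e^{-\kappa|u|},
\end{equation}
with the same $\kappa$ for all $h$. A non-primitive closed word $w$ of length $m$ is determined by a prefix $v$ with $|v|\leq m/2$, and $\mu_0(w)\leq C\mu_0(v)\e^{-\kappa m}$. Hence there is $C_3$ such that for all $h,h'\in\cN$
\begin{equation}\label{eq:powers}
\sum_{|w|=m,\ w\text{ not primitive}}A_h(w)\e^{-\sigma(h')\tau_h(w)}\leq C_3m\e^{-\kappa m/2}.
\end{equation}

\section{Distribution of the periods}\label{sec:periods}

Let $z$ be a word and $p>0$. A primitive word $w$ is \emph{$(z,p)$-typical} if $z$ occurs at least $p|w|$ times per period in $w^\infty$. We say that $h\in\cN$ has the property $\mathbf P(z,p,\alpha,\delta,S)$ if, for every $t\geq S$ and both signs,
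\begin{equation}\label{eq:P}
\begin{gathered}
\sum_{t\leq\tau_h(w)\leq t+1}M_h(w)\leq\e^{\alpha t},\qquad
\sum_{\substack{t\leq\tau_h(w)\leq t+1\\ w\text{ not typical}}}M_h(w)\leq t^{-2},\\
\sum_{\substack{t<\tau_h(w)<t+\delta\\ w\in\cW^\pm\text{ typical}}}M_h(w)\geq\e^{-\alpha t},
\end{gathered}
\end{equation}
where the sums run over primitive words.

For a finite set $E\subset\Gamma$, let $E_\rho$ be its open $\rho$-neighborhood in $\Gamma$. We say that $h'$ is \emph{$\epsilon$-close to $h$ off $E$} if
\[
\|h'-h\|_{C^1(\Gamma)}\leq\epsilon\quad\text{and}\quad\|h'-h\|_{C^2(\Gamma\setminus E_\epsilon)}\leq\epsilon.
\]
The aim of this section is the following result. What matters is that $S_0$ does not depend on $E$, and that the change of curvature near $E$ is restricted only by $h'\in\cN$.

\begin{prop}\label{prop:stable}
Let $h\in\cN$ be smooth, let $z$ be a word and put $p=\mu_h(z)/2$. For all $\alpha,\delta\in\,]0,1[$ there is $S_0$ with the following property. Let $S\geq S_0$, and let $E$ be a finite set, possibly empty, which contains no point $x^h_j(w)$ with $w$ primitive and $\tau_h(w)\geq S$. If $\epsilon$ is small enough, then every $h'\in\cN$ which is $\epsilon$-close to $h$ off $E$ satisfies $\mathbf P(z,p,\alpha,\delta,S)$. Moreover, $\sigma(h')\to\sigma(h)$ as $\epsilon\to0$, uniformly for such $h'$.
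\end{prop}

In the rest of this section $h$ is fixed and smooth, and $\mu=\mu_h$.

\subsection{Visits near a finite set}

\begin{lemm}\label{lem:visits}
Let $E\subset\Gamma$ be finite and $\xi>0$. There are $\rho,C>0$ such that the number $N_\rho(w)=\#\{0\leq j<|w|:x^h_j(w)\in E_\rho\}$ satisfies
\[
\sum_{w\text{ closed},\ |w|=m}\mu(w)\,\e^{\kappa N_\rho(w)/2}\leq C\e^{\xi m},\qquad m\geq2.
\]
\end{lemm}

\begin{proof}
Let $N$ be a large integer. By Lemma \ref{lem:rays}(ii) and compactness, there is $\rho>0$ such that two sequences which agree for $j\geq0$ and satisfy $|x^h(\omega)-x^h(\omega')|\leq4\rho$ must agree for $j\geq-N$. Let $Z$ be the set of $\omega$ which agree for $j\geq-N$ with some $\omega'$ such that $x^h(\omega')\in E_{2\rho}$.

The event $Z$ depends only on $(\omega_j)_{j\geq-N}$. Once $(\omega_j)_{j\geq0}$ is given, at most $\#E$ choices of $\omega_{-N},\dots,\omega_{-1}$ lead to $Z$. By \eqref{eq:gibbs} and \eqref{eq:kappa}, the conditional probability of $Z$ is thus at most $C_h\#E\,\e^{-\kappa N}$. Successive conditioning gives
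\[
\int\exp\Bigl(\frac{\kappa N}2\sum_{i=0}^{m-1}\mathbf 1_Z\circ\varsigma^{iN}\Bigr)\dd\mu\leq\bigl(1+C_h\#E\,\e^{-\kappa N/2}\bigr)^m\leq\e^{\xi m}
\]
if $N$ is large enough. By H\"older's inequality over the residue classes modulo $N$,
\[
\int\exp\Bigl(\frac\kappa2\sum_{j=0}^{m-1}\mathbf 1_Z\circ\varsigma^j\Bigr)\dd\mu\leq\e^{\xi m}.
\]
Choose $K$ such that $|x^h(\omega)-x^h(\omega')|<\rho$ whenever $\omega_j=\omega'_j$ for $|j|\leq K$. For $\omega$ in the cylinder of $w$ we have $N_\rho(w)\leq2K+\sum_{0\leq j<m}\mathbf 1_Z(\varsigma^j\omega)$, and the lemma follows.
\end{proof}

\subsection{Adjusting the period}
For a word $u$, let $L_h(u)$ be the least length of a polygonal line with successive vertices in the obstacles listed by $u$. Closing $u$ with one letter, we see that $L_h(u)=f_{|u|}+\mathcal O(1)$ on the cylinder of $u$. Also $|L_{h'}(u)-L_h(u)|\leq2|u|\,\|h'-h\|_{C^0}$. The next proof uses rays accumulating on a ray with two reflections, as do the proofs that the periods do not lie in a lattice (see \cite{Sto99,Pet99}).

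\begin{lemm}\label{lem:adjust}
For every $\delta>0$ there are $\epsilon,L>0$ with the following property. Let $h'\in\cN$ with $\|h'-h\|_{C^1}\leq\epsilon$, let $u$ be a word and let $t\geq L_{h'}(u)+L$. Then for each sign there is a word $v$ such that $uv\in\cW^\pm$ and $t<\tau_{h'}(uv)<t+\delta$.
\end{lemm}

\begin{proof}
Let $d_{12}$ be the distance between $D^h_1$ and $D^h_2$, and let $l_k$ be the value of $L_h$ on the word $31212\cdots$ with $k+1$ letters. The closed word $y_k=31(21)^k$ has period $2l_{k+1}$, and its ray is a minimizing line run forth and back. The sequence $l_k-kd_{12}$ is bounded and nondecreasing. It is strictly increasing, since otherwise some ray $y_k$ would share a segment with the ray of the word $12$. So we can fix $k$ such that
\[
a:=\tau_h(y_{k+1})-\tau_h(y_k)-\tau_h(12)=2(l_{k+2}-l_{k+1}-d_{12})\in\,]0,\delta/2[.
\]

Let $y$ be a fixed closed word. If a block $y^K$ of a closed word is replaced by $y^{K+1}$, then $\tau_{h'}$ increases by $\tau_h(y)+o(1)$ as $K\to\infty$ and $\epsilon\to0$, uniformly in the rest of the word. Indeed, by Lemma \ref{lem:rays}(i), in the middle of the block both rays are close to the ray of $y$. Inserting one period there into the first ray, or deleting one from the second, gives competitors in Lemma \ref{lem:rays}(iii) and yields the two inequalities.

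Consider the words of equal length
\[
Y_0=y_{k+1}^K\,y_k^{K+1}\,3\,(12)^{K+1},\qquad Y_1=y_{k+1}^{K+1}\,y_k^K\,3\,(12)^K.
\]
We fix $K$ and $\epsilon$ so that replacing $Y_0$ by $Y_1$ in any closed word increases $\tau_{h'}$ by an amount in $[a/2,2a]$. Fix an integer $Q>4d_1/a$ and put
\[
w(i,l)=u\,c\,Y_1^iY_0^{Q-i}(12)^l\,c',\qquad0\leq i\leq Q,\quad l\geq0.
\]
Here $c$ is one letter and $c'$ has one or two letters. Since $r\geq3$, they can be chosen so that all these words are closed and have the required parity. For a suitable $L$ we have $\tau_{h'}(w(0,0))\leq L_{h'}(u)+L\leq t$. Raising $l$ by one adds at most $2d_1$ to the period. Take the largest $l$ with $\tau_{h'}(w(0,l))\leq t$, and then the least $i$ with $\tau_{h'}(w(i,l))>t$. This $i$ exists by the choice of $Q$, and the period of $w(i,l)$ is at most $t+2a<t+\delta$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stable}}
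\emph{Step 1: large times.} We claim that there is $c_0>0$, depending only on $h$ and $z$, with the following property. For any finite $E$ and any $a,\delta'\in\,]0,1[$, there are $\epsilon,S'$ such that for $t\geq S'$ and every $h'\in\cN$ which is $\epsilon$-close to $h$ off $E$, the three sums in \eqref{eq:P}, formed with $\tau_{h'}$, with $\delta'$ and with the weights
\[
M'(w)=A_{h'}(w)\e^{-\sigma(h)\tau_{h'}(w)},
\]
are respectively at most $\e^{at}$, at most $\e^{-c_0t}$ and at least $\e^{-at}$. In the first sum we may include the non-primitive words.

Let $\xi>0$ be small and take $\rho$ from Lemma \ref{lem:visits}. By Lemma \ref{lem:rays}(i), the terms of \eqref{eq:compare} with $x^h_j(w)\notin E_\rho$ tend to $0$ uniformly with $\epsilon$. The others are at most $\kappa/10$. For small $\epsilon$, \eqref{eq:tau} and \eqref{eq:gibbs} thus give
\begin{equation}\label{eq:Mprime}
\Bigl|\log\frac{M'(w)}{\mu(w)}\Bigr|\leq C+\xi|w|+\frac\kappa{10}N_\rho(w).
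\end{equation}
By Lemma \ref{lem:visits}, the sum of $M'(w)$ over $|w|=m$ is at most $C\e^{2\xi m}$. The primitive words of length $m$ which are not typical have measure at most $C\e^{-c_1m}$, with $c_1>0$ depending on $h$ and $z$. By the Cauchy--Schwarz inequality they contribute at most $C\e^{2\xi m-c_1m/2}$. Only lengths $t/d_1\leq m\leq(t+1)/d_0$ occur. This proves the two upper bounds, with $c_0=c_1/(5d_1)$, if $\xi$ is small enough.

For the lower bound, put $\bar f=\int f\,\dd\mu$ and $n=\lfloor(1-2\xi)t/\bar f\rfloor$. Consider the words $u$ of length $n$ which contain $z$ at least $3pn/2$ times and satisfy $|L_h(u)-n\bar f|\leq\xi t/2$. By the ergodic theorem they have total measure at least $1/2$ for large $t$. For small $\epsilon$ and large $t$ they satisfy
\[
\xi t\leq t-L_{h'}(u)\leq4\xi t.
\]
Lemma \ref{lem:adjust} extends each of them to a word $uv\in\cW^\pm$ with period in $]t,t+\delta'[$. From $\tau_{h'}(uv)\geq L_{h'}(u)+d_0|v|$ we get $|v|\leq5\xi t/d_0$. So for small $\xi$ the word $uv$ contains $z$ at least $p|uv|$ times, and $\mu(uv)\geq\e^{-C'\xi t}\mu(u)$, with $C'$ depending only on $h$. By \eqref{eq:powers}, the non-primitive words among them are negligible if $\xi$ is small. We obtain a family $\mathcal F$ of typical words with $\sum_{\mathcal F}\mu(w)\geq\e^{-C'\xi t}/4$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:visits},
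\[
\sum_{w\in\mathcal F}\mu(w)\e^{-\kappa N_\rho(w)/10}\geq\frac{\bigl(\sum_{\mathcal F}\mu(w)\bigr)^2}{\sum_{\mathcal F}\mu(w)\e^{\kappa N_\rho(w)/10}}\geq c\,\e^{-(2C'+1/d_0)\xi t}.
\]
Together with \eqref{eq:Mprime}, this proves the claim when $\xi$ is small compared with $a$.

The first and third bounds imply $|\sigma(h')-\sigma(h)|\leq a$, which is the last assertion of the proposition. Now take $a=\min(\alpha/6,c_0/4)$ and $\delta'=\delta/3$. For $t\geq\max(S',1)$, the three sums formed with $M_{h'}$ are then respectively
\begin{equation}\label{eq:strong}
\leq\e^{\alpha t/2},\qquad\leq\e^{-c_0t/2},\qquad\geq\e^{-\alpha t/2}.
\end{equation}

\emph{Step 2: choice of $S_0$.} Apply Step 1 with $E=\emptyset$ and $h'=h$. We choose $S_0$ such that $h$ satisfies \eqref{eq:strong} for $t\geq S_0-1$, and such that for $t\geq S_0$
\begin{equation}\label{eq:margin}
6\e^{\alpha(t+1)/2}\leq\e^{\alpha t},\qquad6\e^{-c_0(t-1)/2}\leq t^{-2}.
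\end{equation}

\emph{Step 3: intermediate times.} Let $S$ and $E$ be as in the statement. Step 1 gives \eqref{eq:P} for $h'$ when $t\geq\max(S,S')$, where $S'$ depends on $E$. For $S\leq t\leq S'$, only finitely many words are involved. As $\epsilon\to0$ their periods converge, so those with $\tau_h(w)<S$ do not occur. The other primitive words have no reflection in $E$, so $M_{h'}(w)/M_h(w)\to1$ by Lemma \ref{lem:compare}. Take $\epsilon$ so small that these ratios lie in $[1/2,2]$ and the periods move by less than $\delta/3$. Then \eqref{eq:P} for $h'$ follows from \eqref{eq:strong} for $h$ and from \eqref{eq:margin}. \qed

\section{Laplace transforms of discrete measures}\label{sec:laplace}

\subsection{A density with given singularities}

\begin{lemm}\label{lem:density}
Let $g$ be holomorphic in $\{\Re s>\sigma_1\}$ and real on the real axis. There is a real function $G$ with $\int_0^\infty|G(t)|\e^{-\sigma_2t}\dd t<\infty$ such that $\int_0^\infty G(t)\e^{-st}\dd t-g(s)$ extends to an entire function.
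\end{lemm}

\begin{proof}
Let $\sigma_1<\sigma'<\sigma_2$. By Arakelian's theorem \cite[Chapter IV]{Gai}, a function holomorphic near a closed half-plane is a uniform limit there of entire functions. So there is an entire $k$ with $|(s-\sigma_1)g(s)-k(s)|\leq1$ for $\Re s\geq\sigma'$. After symmetrization, $k$ is real on $\R$. The function
\[
g(s)-\frac{k(s)-k(\sigma_1)}{s-\sigma_1}=\mathcal O(|s-\sigma_1|^{-1})
\]
belongs to the Hardy space $H^2$ of that half-plane. By the Paley--Wiener theorem it is the Laplace transform of a real function $G$ with $\e^{-\sigma't}G\in L^2(\R_+)$.
\end{proof}

\subsection{A moment problem}
Put $T_j=(4/3)^j$ for $j\geq1$, so that $T_{j+2}<2T_j$. We use cut-off functions of Ehrenpreis type. Convolving a step function with $\lceil T_j\rceil$ smooth probability densities of width $T_j/(3\lceil T_j\rceil)$, we get a smooth nondecreasing function $\vartheta_j$, equal to $0$ for $t\leq T_j$ and to $1$ for $t\geq T_{j+1}$. Set $\phi_j=\vartheta_j-\vartheta_{j+1}$. Then $\sum_{j\geq i}\phi_j=\vartheta_i$ and, with an absolute constant $C_4\geq1$,
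\begin{equation}\label{eq:cutoff}
0\leq\phi_j\leq1,\qquad\operatorname{supp}\phi_j\subset[T_j,T_{j+2}],\qquad|\phi_j^{(k)}|\leq C_4^k\quad\text{for }k\leq\lceil T_j\rceil.
\end{equation}

\begin{lemm}\label{lem:moments}
For every $R\geq1$ there is $\delta=\delta(R)\in\,]0,1[$, decreasing in $R$, such that the following holds for all $j\geq1$. Let $\nu$ be a real measure on $[T_j,T_{j+2}]$ of total variation at most $\delta$. Let $t_i\in\,]T_j,T_{j+2}[$ and $b_i\geq0$ be a finite family such that $\sum_{t_i\in I}b_i\geq1$ for every open interval $I\subset[T_j,T_{j+2}]$ of length $\delta$. Then there are $u_i\in[0,b_i]$ such that
\[
\Bigl|\sum_iu_i\e^{-\zeta t_i}+\int\phi_j(t)\e^{-\zeta t}\dd\nu(t)-\frac12\int\phi_j(t)\e^{-\zeta t}\dd t\Bigr|\leq\e^{-T_j},\qquad\zeta\in\C,\ |\zeta|\leq R.
\]
\end{lemm}

\begin{proof}
Put $B_0=2(C_4+R)\e^{2R}$, $B_1=2\e^2B_0(1+2B_0)$ and $\delta=1/(12B_1)$. The functions $\sum u_i\e^{-\zeta t_i}$ form a compact convex set of continuous functions on the disc $\{|\zeta|\leq R\}$. Suppose the conclusion is false. The Hahn--Banach theorem gives a complex measure $\varrho$ of norm $1$ on the disc such that $\psi(t)=\Re\int\e^{-\zeta t}\dd\varrho(\zeta)$ and $F=\phi_j\psi$ satisfy
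\begin{equation}\label{eq:separation}
\frac12\int F\,\dd t-\int F\,\dd\nu>\sum_ib_i\,\psi_+(t_i)+\e^{-T_j},
\end{equation}
where $\psi_+=\max(\psi,0)$.

Let $\Lambda=\|F\|_{L^1}$ and $N=\lceil T_j\rceil\geq2$. We first show that
\begin{equation}\label{eq:bernstein}
\|F\|_{L^\infty}\leq\|F'\|_{L^1}\leq B_1\Lambda.
\end{equation}
We have $|\psi^{(k)}(t)|\leq R^k\e^{Rt}$, so by \eqref{eq:cutoff}
\[
\|F^{(N)}\|_{L^1}\leq T_j(C_4+R)^N\e^{2RT_j}\leq B_0^N.
\]
The Kolmogorov--Stein inequality \cite{Ste} states that $\|F'\|_{L^1}\leq2\|F\|_{L^1}^{1-1/N}\|F^{(N)}\|_{L^1}^{1/N}$. Hence $\|F'\|_{L^1}\leq2B_0\Lambda^{1-1/N}$, and \eqref{eq:bernstein} follows if $\Lambda\geq1$. If $\Lambda<1$, then \eqref{eq:separation} gives
\[
\e^{-N}<\Lambda+\|F'\|_{L^1}\leq(1+2B_0)\Lambda^{1/2}.
\]
So $\Lambda^{-1/N}\leq\e^2(1+2B_0)$, and \eqref{eq:bernstein} holds again.

It follows that $|\int F\,\dd\nu|\leq\Lambda/12$. Since the left side of \eqref{eq:separation} is positive, $\int F\,\dd t\geq-\Lambda/6$, and therefore $\int F_+\,\dd t\geq5\Lambda/12$. Cut $[T_j,T_{j+2}]$ into intervals $I$ with lengths in $[\delta,2\delta]$. On each of them $F_+\leq\min_IF_++\int_I|F'|$. As $\psi_+\geq F_+$, we obtain
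\[
\sum_ib_i\,\psi_+(t_i)\geq\sum_I\min_IF_+\geq\frac1{2\delta}\int F_+\,\dd t-\|F'\|_{L^1}\geq\frac32B_1\Lambda\geq\Lambda.
\]
But the left side of \eqref{eq:separation} is at most $7\Lambda/12$, a contradiction.
\end{proof}

\section{Dynamical zeta functions with prescribed singularities}\label{sec:construction}

In this section we prove Theorem \ref{thm:main}. Let $G_\pm$ be given by Lemma \ref{lem:density} for $g_\pm=(g_\rN\pm g_\rD)/2$. It is enough to find $h\in\cN$, with the stated regularity, such that the two functions
\begin{equation}\label{eq:goal}
\eta^h_\pm(s)-\frac1{2(s-\sigma(h))}-\int_0^\infty G_\pm(t)\e^{-st}\dd t
\end{equation}
extend to entire functions. We obtain $h$ as a limit of simple functions $h_n$ with $\|h_n\|_{C^2}\leq(1-2^{-n})\ep_0$.

\subsection{The parameters}\label{subsec:param}
Let $z_n$ be the palindrome $(12)^n1(21)^n$, and let $\delta_n=\delta(n)$ be given by Lemma \ref{lem:moments}. Put $h_0=0$. The parameters of index $n\geq1$ are chosen from $h_{n-1}$, as follows.

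Set $p_n=\mu_{h_{n-1}}(z_n)/2$. Choose $\alpha_n\in\,]0,1[$ so small that
\begin{equation}\label{eq:lambda}
\lambda_n:=\frac{2\alpha_nd_1}{c_2p_n}\quad\text{satisfies}\quad C_2\lambda_n\leq2^{-n-2}\ep_0.
\end{equation}
Then choose $S_n$ larger than the number $S_0$ given by Proposition \ref{prop:stable} for $h_{n-1}$, $z_n$, $\alpha_n$ and $\delta_n/2$. We require that $S_n$ is not a period for $h_{n-1}$, that $\e^{\alpha_nS_n}\geq9$, and that
\begin{equation}\label{eq:tails}
\begin{split}
\sum_{l\geq0}\Bigl(\e^{-\alpha_n(S_n+l)}+(S_n+l)^{-2}\Bigr)&+C_3\sum_{m\geq S_n/d_1}m\e^{-\kappa m/2}\\
&+\int_{S_n}^\infty(|G_+|+|G_-|)\e^{-\sigma_2t}\dd t\leq\frac{\delta_n}2.
\end{split}
\end{equation}
We also take $S_1$ large in terms of $D$, and $S_n\geq2S_{n-1}$ for $n\geq2$. Let $j_n$ be the least integer with $T_{j_n}>S_n$. Then
\begin{equation}\label{eq:windows}
[T_j,T_{j+2}]\subset\;]S_n,\tfrac{16}9S_{n+1}]\qquad\text{for }j_n\leq j<j_{n+1}.
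\end{equation}

Write $\mathbf P_n$ for $\mathbf P(z_n,p_n,\alpha_n,\delta_n/2,S_n)$. By Proposition \ref{prop:stable} with $E=\emptyset$, the function $h_{n-1}$ satisfies $\mathbf P_n$. We shall arrange that $h_n$ satisfies $\mathbf P_n$ too. For $n=1$ it suffices to take a simple $h_1$ close enough to $0$.

\subsection{Choice of the new weights}\label{subsec:weights}
Suppose that $h_n$ is constructed, and choose the parameters of index $n+1$. Thus $h_n$ satisfies both $\mathbf P_n$ and $\mathbf P_{n+1}$. We now describe step $n$, which produces $h_{n+1}$. During this step we write $\tau,A,M$ for $\tau_{h_n},A_{h_n},M_{h_n}$.

Let $w$ be primitive with $\tau(w)\geq S_n$. Put $k=n$ if $\tau(w)<S_{n+1}$, and $k=n+1$ otherwise. Call $w$ \emph{active} if it is $(z_k,p_k)$-typical, and define its \emph{residual weight} by
\[
B(w)=\begin{cases}\e^{-2\alpha_k\tau(w)}A(w)&\text{if $w$ is active},\\ A(w)&\text{otherwise}.\end{cases}
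\]
For $j=j_n,\dots,j_{n+1}-1$, in this order, we shall choose numbers
\begin{equation}\label{eq:cap}
0\leq u_j(w)\leq\e^{\alpha_k\tau(w)}A(w).
\end{equation}
They vanish unless $w$ is active and $T_j<\tau(w)<T_{j+2}$, and they are invariant under cyclic permutation and reversal of $w$. We first explain how they are used.

The words \emph{modified} at step $n$ are the active words with $\tau(w)<S_{n+1}$. The new weight of such a word will be
\begin{equation}\label{eq:new}
A^*(w)=B(w)+\sum_ju_j(w).
\end{equation}
This sum includes the numbers $u_j(w)$ chosen at step $n-1$. It has at most four nonzero terms, and it is known once all $j$ with $T_j<\tau(w)$ have been treated. By \eqref{eq:freeze} below, the terms from step $n-1$ satisfy \eqref{eq:cap} up to a factor $2$. Hence
\[
\e^{-2\alpha_n\tau(w)}\leq A^*(w)/A(w)\leq1+8\e^{\alpha_n\tau(w)}\leq\e^{2\alpha_n\tau(w)}.
\]
Let $Y(w)$ be the set of points $x^{h_n}_i(w)$ such that $i$ is the center of an occurrence of $z_n$ in $w^\infty$. At least $p_n|w|$ reflections of $w$ lie in $Y(w)$. By \eqref{eq:control} and \eqref{eq:lambda}, there is a unique $\lambda(w)\in[-\lambda_n,\lambda_n]$ such that the perturbation of \S\ref{subsec:bumps} at $Y(w)$ changes $A(w)$ into $A^*(w)$. Both $Y(w)$ and $\lambda(w)$ depend only on the unoriented ray. Since $h_n$ is simple, this perturbation does not change the weight of any other primitive ray, in the sense of \S\ref{subsec:bumps}.

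For a proper power of a modified word, let $A^*$ be its weight after this perturbation. For all remaining closed words put $A^*=A$. For every non-primitive $w$ put $B(w)=A^*(w)$.

It remains to choose the $u_j$. If $w=v^l$ with $l\geq2$ and $\tau(w)\leq T_{j+2}$, then $\tau(v)<T_j\leq S_{n+1}$. So $B(w)$ is already known when we reach $j$. On $[T_j,T_{j+2}]$ consider the measures
\[
\nu^\pm=\e^{-\sigma(h_n)t}\Bigl(\sum_{w\in\cW^\pm}B(w)\,\delta_{\tau(w)}-G_\pm(t)\,\dd t\Bigr),
\]
where $\delta_{\tau(w)}$ is the Dirac mass. We bound the active words by the first inequality of \eqref{eq:P}, and the other primitive words by the second. The non-primitive words are bounded by \eqref{eq:powers}, since their weights $B(w)$ are those of a configuration in $\cN$. By \eqref{eq:tails} for $n$ and $n+1$, the total variation of $\nu^\pm$ is at most $\delta_n/2+\delta_{n+1}/2\leq\delta_n$.

To each active $w\in\cW^\pm$ with $T_j<\tau(w)<T_{j+2}$, attach the point $\tau(w)$ and the number $b_w=\e^{\alpha_k\tau(w)}M(w)$. An open interval of length $\delta_n$ contains one of length $\delta_n/2$ lying on one side of $S_{n+1}$. By the third inequality of \eqref{eq:P}, the sum of the $b_w$ over it is at least $1$. We may therefore apply Lemma \ref{lem:moments} with $R=n$ and $\zeta=s-\sigma(h_n)$. We multiply the resulting coefficients by $\e^{\sigma(h_n)\tau(w)}$ and average them over cyclic permutations and reversal. This gives $u_j(w)$ as in \eqref{eq:cap} such that the positive measures
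\[
m_j^\pm=\sum_{w\in\cW^\pm}\bigl(\phi_j(\tau(w))B(w)+u_j(w)\bigr)\delta_{\tau(w)}
\]
satisfy, for $|s-\sigma(h_n)|\leq n$,
\begin{equation}\label{eq:block}
\Bigl|\int\e^{-st}\dd m_j^\pm(t)-\int\phi_j(t)\Bigl(\frac12\e^{\sigma(h_n)t}+G_\pm(t)\Bigr)\e^{-st}\dd t\Bigr|\leq\e^{-T_j}.
\end{equation}

\subsection{Perturbation of the boundary}
Let $E^n$ be the union of the sets $Y(w)$ over the finitely many words modified at step $n$, and put $\lambda_y=\lambda(w)$ for $y\in Y(w)$. Since $h_n$ is simple, $\lambda_y$ is well defined, and $E^n$ contains no reflection point of a primitive ray with $\tau\geq S_{n+1}$. Define
\begin{equation}\label{eq:step}
h_{n+1}=h_n+\sum_{y\in E^n}\lambda_y\beta_{y,\rho_n}+k_n.
\end{equation}
We first choose $\rho_n\leq1/n$ small. Then, by Lemma \ref{lem:simple}, we choose a very small smooth $k_n$, with $\|k_n\|_{C^{n+2}}\leq2^{-n-2}\ep_0$, such that $h_{n+1}$ is simple. By \eqref{eq:lambda} we have $\|h_{n+1}-h_n\|_{C^2}\leq2^{-n-1}\ep_0$.

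With these choices, $h_{n+1}$ is $\epsilon$-close to $h_n$ off $E^n$, with $\epsilon$ as small as we wish. By Proposition \ref{prop:stable}, we can ensure that $h_{n+1}$ satisfies $\mathbf P_{n+1}$ and that
\begin{equation}\label{eq:sigma}
|\sigma(h_{n+1})-\sigma(h_n)|\leq2^{-n}\exp(-S_{n+1}^2).
\end{equation}
By \S\ref{subsec:bumps} and Lemma \ref{lem:compare}, we can also ensure that
\begin{equation}\label{eq:freeze}
|\tau_{h_{n+1}}(w)-\tau_{h_n}(w)|+|A_{h_{n+1}}(w)-A^*(w)|\leq\epsilon_n\qquad\text{if }|w|\leq2S_{n+1}/d_0.
\end{equation}
Here $\epsilon_n>0$ is chosen so that $\epsilon_n\leq\epsilon_{n-1}/2$ if $n\geq2$, and so that $2\epsilon_n$ is less than both $\exp(-(2S_{n+1}/d_0)^2)$ and the distance from $S_{n+1}$ to the periods for $h_n$. This completes step $n$.

The words not covered by \eqref{eq:freeze} have period greater than $2S_{n+1}$ for every function in $\cN$. So no period crosses $S_{n+1}$ at step $n$ or later. In particular, each word is modified at most once, and all the numbers $u_j(w)$ ever chosen for it are counted in \eqref{eq:new}.

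\subsection{Proof of Theorem \ref{thm:main}}
The sequence $h_n$ converges in $C^2$ to some $h\in\cN$. By \eqref{eq:tau} and Lemma \ref{lem:compare}, the periods, the weights and the abscissa of $h_n$ converge to those of $h$.

Let $\omega^*=(12)^\infty$, with $\omega^*_0=1$. Each point of $E^n$ has the form $x^{h_n}(\omega)$ with $\omega_j=\omega^*_j$ for $|j|\leq2n$. By Lemma \ref{lem:rays}(i), the supports of the functions $\beta_{y,\rho_n}$ in \eqref{eq:step} converge to the point $x^h(\omega^*)$. Since $\sum k_n$ converges in $C^\infty$, the function $h$ is smooth outside this point. Its image by $\iota_h$ is an endpoint of the shortest segment between $D^h_1$ and $D^h_2$.

We now compare $\eta^h_\pm$ with the Laplace transform of $\sum_jm_j^\pm$. Let $w$ be a closed word with $|w|$ large, and let $m_w$ be the sum of the atoms attached to $w$ in all the measures $m_j^\pm$. Let $n$ be the first step with $|w|\leq2S_{n+1}/d_0$. By \eqref{eq:windows}, the cut-off functions used at earlier steps vanish at every possible period of $w$. From step $n$ on, \eqref{eq:freeze} applies to $w$, and the sum of all the errors is at most $\e^{-|w|^2}$. It follows that:
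\begin{itemize}
\item at most three measures $m_j^\pm$ have an atom attached to $w$, and these atoms lie within $\e^{-|w|^2}$ of $\tau_h(w)$;
\item each factor $\phi_j(\tau(w))$ differs from $\phi_j(\tau_h(w))$ by at most $C_4\e^{-|w|^2}$;
\item each residual weight $B(w)$ used in these atoms differs from $A_h(w)-\sum_ju_j(w)$ by $\mathcal O(\e^{C|w|-|w|^2})$.
\end{itemize}
For the last point there are three cases. If $w$ is primitive and never modified, then $B(w)=A(w)$ and all $u_j(w)$ vanish. If $w$ is modified at step $n'$, it occurs only at steps $n'-1$ and $n'$, each time with $k=n'$, and we use \eqref{eq:new}. If $w$ is a proper power occurring at step $n'$, its primitive root has period less than $S_{n'+1}$ and is not modified afterwards.

Since $\sum_{j\geq j_1}\phi_j(\tau_h(w))=1$, we conclude that, for $s$ in a compact set,
\[
\Bigl|\int\e^{-st}\dd m_w(t)-A_h(w)\e^{-s\tau_h(w)}\Bigr|\leq C\e^{C|w|-|w|^2}.
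\]
There are at most $r^m$ words of length $m$. Hence the function
\[
\eta^h_\pm(s)-\sum_{j\geq j_1}\int\e^{-st}\dd m_j^\pm(t),\qquad\Re s\gg1,
\]
extends to an entire function.

The numbers $\sigma(h_n)$ are bounded, so on a compact set \eqref{eq:block} holds for all large $j$. The differences in \eqref{eq:block} therefore add up to an entire function. Next, let $t\in\operatorname{supp}\phi_j$ with $j_n\leq j<j_{n+1}$. By \eqref{eq:windows} and \eqref{eq:sigma},
\[
|\e^{\sigma(h_n)t}-\e^{\sigma(h)t}|\leq C\e^{Ct-t^2/4},
\]
so replacing $\sigma(h_n)$ by $\sigma(h)$ again changes the sum by an entire function. Thus, up to an entire function,
\[
\eta^h_\pm(s)=\int_0^\infty\vartheta_{j_1}(t)\Bigl(\frac12\e^{\sigma(h)t}+G_\pm(t)\Bigr)\e^{-st}\dd t.
\]
As $\vartheta_{j_1}(t)=1$ for large $t$, the functions \eqref{eq:goal} are entire. This proves Theorem \ref{thm:main}, and hence Theorem \ref{thm:entire}. \qed

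\begin{rem}
For $k\geq2$ we have $\|\beta_{y,\rho}\|_{W^{k,q}(\Gamma)}=\mathcal O(\rho^{2-k+(d-1)/q})$, and $\rho_n$ is chosen after $E^n$. So we may also require that $h\in W^{k,q}(\Gamma)$ for any given $k\geq2$ and $1\leq q<\infty$ with $(k-2)q<d-1$. For instance, the boundary can be taken in the Sobolev class $H^k$ when $d>2k-3$.
\end{rem}

\appendix

\section{Periodic rays without common reflection points}\label{app}

We prove Lemma \ref{lem:simple}. Fix two primitive words which are not related by cyclic permutation and reversal. By Lemma \ref{lem:rays}(i), the set of smooth $h$ for which their rays have no common reflection point is open. By Baire's theorem it suffices to show that it is dense.

In a given $C^\infty$-open set, choose $h$ so that the number $k$ of distinct points among all reflection points of the two rays is maximal. For all nearby functions, exactly the same coincidences between reflection points then occur. Take small disjoint pieces of $\partial D^h$ around these $k$ points. Translate them by small vectors $a=(a_1,\dots,a_k)\in\R^{dk}$, extending the deformation by fixed cut-off functions. The $k$ points become $q(a)=(q_1,\dots,q_k)\in\R^{dk}$, and $q$ is continuous.

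By \eqref{eq:reflection}, $q(a)$ determines the normal at each $q_i$. The Gauss map is injective, so this normal determines the position of $q_i-a_i$ on the untranslated piece, and hence $a_i$. Thus $q$ is injective, and its image is open by invariance of domain.

Suppose that both rays reflect at $q_1$, the first between $q_i$ and $q_{i'}$, the second between $q_l$ and $q_{l'}$. The rays have no common segment, so $\{i,i'\}\cap\{l,l'\}=\emptyset$. The angles $q_iq_1q_{i'}$ and $q_lq_1q_{l'}$ have the same bisector at every point of the open image of $q$. But moving $q_i$ alone changes the first bisector and not the second. This contradiction proves the lemma. \qed

\end{document}
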